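\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{automata}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\fval}{\mathtt{fval}}
\newcommand{\clip}[1]{\langle #1\rangle}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}

\begin{document}
\title{Determinization of Integral Discounted-Sum Automata is
PSPACE-Complete: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Determinization of Integral NDAs: A Short Proof}
\institute{}
\maketitle

\begin{abstract}
A nondeterministic discounted-sum automaton (NDA) assigns to a word the least
discounted sum of weights along an accepting run. Even when the discounting
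factor is an integer, an NDA may have no deterministic equivalent. Almagor and
Dafni proved that in this integral case the existence of such an equivalent is
decidable. They placed the problem in $\EXPSPACE$, with a $\PSPACE$ lower bound.

We give a short, self-contained proof of their theorem. The prefixes of optimal
runs are recognized by a finite graph, and determinizability fails exactly when
the square of this graph has a cycle of a certain kind. The test takes
polynomial space, so the problem is in fact $\PSPACE$-complete.
\end{abstract}

\section{Introduction}
Quantitative automata map words to numbers. In a \emph{nondeterministic
discounted-sum automaton} (NDA)~\cite{CDH10}, each successive transition of a
run counts $\lambda$ times less than the previous one, for a fixed
\emph{discounting factor} $\lambda>1$, and a word is worth its cheapest
accepting run. The automaton is \emph{integral} when $\lambda$ is an integer.

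Boker and Henzinger~\cite{BH14} showed that an integral NDA can be turned into a
deterministic one (a DDA), provided that its runs never get stuck and all of
them accept. Without this proviso the statement is false, which raises the
\emph{determinization problem}: does a given integral NDA have an equivalent
DDA? Almagor and Dafni~\cite{AD24} proved that this is decidable. They obtained
an $\EXPSPACE$ upper bound, noted $\PSPACE$-hardness, and left the exact
complexity open.

In this work we prove their theorem by a much shorter argument, which also shows
that the problem is $\PSPACE$-complete. The idea is to look only at
\emph{promising} runs, namely prefixes of optimal accepting runs, and to observe
that a finite amount of memory suffices to recognize them.

\begin{example}
Take $\lambda=2$ and the NDA of Figure~\ref{fig:example}, at first without the
dashed transition. On $a^k$ there is a run that stays in $p$ and a run that
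stays in $q$. After multiplying by $2^k$ to undo the discounting, their weights
differ by $2^{k+1}-2$. Both runs are promising: the first is needed if the next
letter is $b$, and the second if it is $c$. A DDA would have to make up this
difference on the last letter, which bounded weights cannot do.

Now add the dashed transition. The two runs drift apart exactly as before.
However, the run in $q$ is now promising only while $2^{k+1}-2\le 5$, that is,
for $k\le 1$. A DDA that counts up to two $a$'s computes the same function.
\qed
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[auto,>=stealth]
\node[state,initial,initial text={}] (p) at (0,0) {$p$};
\node[state,accepting] (r) at (3,0) {$r$};
\node[state,initial right,initial text={}] (q) at (6,0) {$q$};
\path[->]
 (p) edge[loop above] node {$a,0$} (p)
 (q) edge[loop above] node {$a,1$} (q)
 (p) edge[bend left=20] node {$b,0$} (r)
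 (p) edge[bend right=20,dashed] node[below] {$c,5$} (r)
 (q) edge node[above] {$c,0$} (r);
\end{tikzpicture}
\caption{An NDA that is determinizable with the dashed transition, but not
without it. The final weight of $r$ is $0$.}
\label{fig:example}
\end{figure}

\paragraph{Related Work}
The closest work is~\cite{AD24}, which contains the only earlier proof that we
know of. It relates two kinds of recoverable gaps, pumps a large gap while
preserving sets of ancestors, converts gaps into separations of the state space,
and bounds the lengths of two words that witness a separation. None of these
steps is needed here. We do retain from~\cite{BH14,AD24} the use of gaps to
characterize determinizability, and the fact that a large gap can only grow. Our
Lemma~\ref{lem:char} is a variant of the characterization in~\cite{AD24}, and
its ``only if'' direction is essentially their argument. Reducing from NFA
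universality is also suggested there.

Our other ingredients have precedents too. Bansal, Chaudhuri and
Vardi~\cite{BCV22} compare discounted sums with an integer factor by finite
automata, and apply this to inclusion problems. The \emph{profiles} below are a
discounted version of the windows around a guessed run that Almagor, Arbel and
Sheinvald~\cite{AAS26} use to disambiguate min-plus automata. That construction
assumes a bound on gaps, whereas under discounting we show that the window is
always exact. Finally, our cycle test is modelled on the twinning property of
transducers~\cite{Cho77,BCPS03}, with which Filiot, Gentilini and
Raskin~\cite{FGR15} decide determinizability of \emph{functional} NDAs, in which
all accepting runs on a word have the same value.

We use none of these results in the proofs. The only outside facts we need are
that $\mathsf{NPSPACE}=\PSPACE$~\cite{Sav70}, and that universality of NFAs over
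two letters is $\PSPACE$-hard~\cite{MS72}. Both serve only the complexity bounds.

\section{Preliminaries}
We work in the model of~\cite{AD24}. An (integral) NDA
$\cA=(\Sigma,Q,Q_0,\alpha,\delta,\val,\fval,\lambda)$ consists of a finite
automaton with alphabet $\Sigma$, states $Q$, initial states $Q_0$, accepting
states $\alpha$ and transitions $\delta\subseteq Q\times\Sigma\times Q$,
together with weights $\val:\delta\to\bbZ$, final weights $\fval:\alpha\to\bbZ$,
and an integer $\lambda\ge 2$. It is a DDA if it has one initial state and at
most one transition for each state and letter.

A \emph{path} $\pi$ on a word of length $n$ is given by a starting state and
consecutive transitions $t_0,\dots,t_{n-1}$ that spell the word. Its
\emph{weight} is $\val(\pi)=\sum_{i<n}\lambda^{-i}\val(t_i)$. If $\pi$ ends in a
state $q\in\alpha$, then it is \emph{accepting} and its \emph{value} is
$\val^*(\pi)=\val(\pi)+\lambda^{-n}\fval(q)$. A \emph{run} is a path that starts
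in $Q_0$.

Let $\cA_q(z)$ be the least value of an accepting path from $q$ on $z$, and let
$\cA^*(z)=\min_{q\in Q_0}\cA_q(z)$. Throughout, $\min\emptyset=\infty$. We call
$\cA$ \emph{determinizable} if $\cA^*=\cD^*$ for some DDA $\cD$ with the same
discounting factor.

Fix an NDA $\cA$, and let $m\ge1$ be the least positive integer that bounds all
its weights and final weights in absolute value. Since
$\sum_{i\ge0}\lambda^{-i}\le2$, every accepting path $\pi$ satisfies
$|\val^*(\pi)|\le 2m$.

\section{Promising Runs and Their Gaps}
The \emph{height} of a run $\rho$ on $w$ is $\Gamma(\rho)=\lambda^{|w|}\val(\rho)$.
Runs on the empty word have height $0$. If $\rho$ is extended by a transition
$t$, or by an accepting path $\pi$, then respectively
\begin{align}
\Gamma(\rho t)&=\lambda\bigl(\Gamma(\rho)+\val(t)\bigr),\label{eq:step}\\
\lambda^{|w|}\val^*(\rho\pi)&=\Gamma(\rho)+\val^*(\pi).\label{eq:split}
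\end{align}
By~\eqref{eq:step}, all heights are integer multiples of $\lambda$. We write
$x_w(q)$ for the least height of a run on $w$ that ends in $q$.

\begin{definition}[Promising runs and gaps]
An accepting run on $w$ is \emph{optimal} if its value is $\cA^*(w)$. A run is
\emph{promising} if it is a prefix, not necessarily proper, of an optimal run.
A \emph{gap} of $\cA$ is a number $\Gamma(\rho_1)-\Gamma(\rho_2)$, where
$\rho_1$ and $\rho_2$ are promising runs on the same word.
\end{definition}

Prefixes of promising runs are promising. Moreover, a promising run $\rho$ on
$w$ that ends in $q$ has height exactly $x_w(q)$. Otherwise,
by~\eqref{eq:split}, replacing $\rho$ by a lower run to $q$ would improve an
optimal run.

\section{Deciding Determinizability -- Proof Overview}
In Section~\ref{sec:char} we show that $\cA$ is determinizable exactly when its
gaps are bounded. The DDA is built in the style of Myhill and Nerode, so it
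requires no invariant about runs.

In Section~\ref{sec:detect} we decide whether the gaps are bounded. The obstacle
is that being promising depends on all competing runs and on all continuations,
so it is unclear which parts of a promising run may be pumped. We therefore
record along a run how far the other runs are above or below it, clipping large
distances. This \emph{profile} ranges over a finite set, can be updated
transition by transition, and determines whether the run is promising. Pumping
between equal profiles is then safe, and it remains to look for a cycle.
Section~\ref{sec:main} draws the conclusion.

\section{Bounded Gaps Characterize Determinizability}
\label{sec:char}

\begin{lemma}\label{lem:char}
$\cA$ is determinizable if and only if its gaps are bounded.
\end{lemma}
\begin{proof}
Let $\cD$ be an equivalent DDA, with all weights and final weights bounded in
absolute value by $m'$. Let $\rho$ be a promising run on $w$, say a prefix of an
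optimal run on $wz$. Then $\cD$ accepts $wz$, so it has a unique run $\tau$ on
$w$. By~\eqref{eq:split}, applied in both automata, the number
$\lambda^{|w|}\cA^*(wz)=\lambda^{|w|}\cD^*(wz)$ is within $2m$ of $\Gamma(\rho)$
and within $2m'$ of $\Gamma(\tau)$. Since $\tau$ depends only on $w$, every gap
is at most $4m+4m'$.

Conversely, suppose that every gap is at most $B$. Let $c_w$ be the least height
of a promising run on $w$, or $0$ if there is none, and let
\[
S_w=\{(q,\Gamma(\rho)-c_w)\mid \rho\text{ is a promising run on $w$ ending in }q\}.
\]
As $S_w\subseteq Q\times\{0,\dots,B\}$, there are finitely many such sets. For
each such set $S$ put $h_S(z)=\min_{(q,g)\in S}\,(g+\cA_q(z))$. An optimal run
on $wz$, if one exists, begins with a promising run on $w$. Hence
\eqref{eq:split} gives
\begin{equation}\label{eq:residual}
\lambda^{|w|}\cA^*(wz)=c_w+h_{S_w}(z)\qquad\text{for all words }w,z.
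\end{equation}
Applying this to the two factorizations $w\cdot\sigma z$ and $w\sigma\cdot z$,
where $\sigma\in\Sigma$, we get
\begin{equation}\label{eq:rec}
h_{S_w}(\sigma z)=(c_{w\sigma}/\lambda-c_w)+\lambda^{-1}h_{S_{w\sigma}}(z).
\end{equation}

Define a DDA $\cD$ whose states are the sets $S_w$, with initial state
$S_\epsilon$. For each state $S$ choose one word $w$ with $S=S_w$, and for each
letter $\sigma$ add the transition $(S,\sigma,S_{w\sigma})$ with the integer
weight $c_{w\sigma}/\lambda-c_w$. If $h_S(\epsilon)<\infty$, make $S$ accepting
with final weight $h_S(\epsilon)$. By~\eqref{eq:rec} and induction on $|z|$, we
have $\cD_S(z)=h_S(z)$ for every state $S$. Since $c_\epsilon=0$,
\eqref{eq:residual} yields $\cD^*=h_{S_\epsilon}=\cA^*$.
\qed
\end{proof}

\section{Detecting Unbounded Gaps}
\label{sec:detect}
By~\eqref{eq:step}, extending two runs by one transition each changes the
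difference $g$ of their heights to $\lambda(g+e)$, where $|e|\le2m$. Let
$K=4m+1$. For $|e|\le 2m$ we have
\begin{equation}\label{eq:grow}
g\ge K\ \Rightarrow\ \lambda(g+e)\ge g+1,
\qquad
g\le -K\ \Rightarrow\ \lambda(g+e)\le g-1.
\end{equation}
Indeed, if $g\ge K$ then $\lambda(g+e)\ge2(g-2m)\ge g+1$, and the other case is
symmetric.

For $g\in\bbZ\cup\{\infty\}$, define its \emph{clipping} by
$\clip{g}=\max(-K,\min(K,g))$. Clipping is monotone, so it commutes with minima.
Moreover, for $|e|\le 2m$,
\begin{equation}\label{eq:clip}
\clip{\lambda(g+e)}=\clip{\lambda(\clip{g}+e)}.
\end{equation}
This is trivial when $|g|\le K$. Otherwise, by~\eqref{eq:grow}, both sides equal
$K$ (if $g>K$) or both equal $-K$ (if $g<-K$).

\subsection{A Finite Graph Recognizes Promising Runs}

\begin{definition}[Profile]
The \emph{profile} of a run $\rho$ on $w$ is the pair $(q,d)$, where $q$ is the
last state of $\rho$ and $d(p)=\clip{x_w(p)-\Gamma(\rho)}$ for every $p\in Q$.
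\end{definition}

The \emph{profile graph} $\cP$ has vertex set $Q\times\{-K,\dots,K\}^Q$. For
each vertex $(q,d)$ and each transition $t=(q,\sigma,q')$, it has one edge
labelled $t$ from $(q,d)$ to $(q',d')$, where
\begin{equation}\label{eq:update}
d'(p')=\Bigl\langle\,\min_{s=(p,\sigma,p')\in\delta}
\lambda\bigl(d(p)+\val(s)-\val(t)\bigr)\Bigr\rangle
\qquad\text{for every }p'\in Q.
\end{equation}
The \emph{initial} vertices are the profiles of the runs on the empty word,
namely $(q,d_0)$ for $q\in Q_0$, where $d_0$ is $0$ on $Q_0$ and $K$ elsewhere.
Reading off the labels identifies the walks in $\cP$ from initial vertices with
the runs of $\cA$.

A vertex $(q,d)$ is a \emph{goal} if $q\in\alpha$ and
$d(p)\ge\fval(q)-\fval(p)$ for all $p\in\alpha$. A vertex is \emph{live} if a
walk, possibly empty, leads from it to a goal.

\begin{lemma}\label{lem:profile}
The walk of a run $\rho$ ends in the profile of $\rho$. This profile is live if
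and only if $\rho$ is promising.
\end{lemma}
\begin{proof}
We prove the first claim by induction, the empty runs being covered by the
definition. Let $\rho$ be a run on $w$ with profile $(q,d)$, and let
$t=(q,\sigma,q')\in\delta$. By~\eqref{eq:step},
\[
x_{w\sigma}(p')-\Gamma(\rho t)=\min_{s=(p,\sigma,p')\in\delta}
\lambda\bigl(x_w(p)-\Gamma(\rho)+\val(s)-\val(t)\bigr).
\]
Clip both sides. Clipping commutes with the minimum, so~\eqref{eq:clip} lets us
replace $x_w(p)-\Gamma(\rho)$ by $d(p)$. The result is~\eqref{eq:update}, as
required.

Next, $\rho$ is optimal if and only if $q\in\alpha$ and
$\Gamma(\rho)+\fval(q)\le x_w(p)+\fval(p)$ for all $p\in\alpha$. The latter
inequality reads $x_w(p)-\Gamma(\rho)\ge\fval(q)-\fval(p)$. Its right-hand side
has absolute value at most $2m<K$, so clipping its left-hand side does not
affect its truth. Thus a run is optimal exactly when its profile is a goal. The
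walks from the profile of $\rho$ correspond to the extensions of $\rho$, and the
second claim follows.
\qed
\end{proof}

\subsection{Unbounded Gaps are Equivalent to a Wide Cycle}
We now follow two promising runs at once. Let $\cG$ be the graph whose vertices
are the pairs of live vertices of $\cP$. It has an edge from $(u_1,u_2)$ to
$(v_1,v_2)$ for each pair of edges $u_1\to v_1$ and $u_2\to v_2$ of $\cP$ whose
transitions read the same letter. A vertex of $\cG$ is \emph{initial} if both
its components are. By Lemma~\ref{lem:profile}, the walks in $\cG$ from initial
vertices are precisely the pairs $(\rho_1,\rho_2)$ of promising runs on a common
word $w$.

Call a vertex $((q_1,d_1),(q_2,d_2))$ \emph{wide} if $|d_2(q_1)|=K$. If the walk
$(\rho_1,\rho_2)$ ends in this vertex, then $\Gamma(\rho_1)=x_w(q_1)$ because
$\rho_1$ is promising, and so $d_2(q_1)=\clip{\Gamma(\rho_1)-\Gamma(\rho_2)}$.
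Thus, \emph{a walk from an initial vertex ends in a wide vertex exactly when its
gap is at least $K$ in absolute value}. A \emph{wide cycle} is a nonempty closed
walk through a wide vertex that is reachable from an initial vertex.

\begin{lemma}\label{lem:cycle}
The gaps of $\cA$ are unbounded if and only if $\cG$ has a wide cycle.
\end{lemma}
\begin{proof}
Given a wide cycle, walk from an initial vertex to a wide vertex on it, and then
go around the cycle repeatedly. At every moment we have a pair of promising
runs. On reaching the wide vertex their gap is at least $K$ in absolute value,
and by~\eqref{eq:grow} this absolute value grows by at least $1$ in each further
step. Hence the gaps are unbounded.

Now suppose that there is no wide cycle, and let $N$ be the number of vertices
of $\cG$. Consider a walk from an initial vertex, with successive gaps
$0=g_0,g_1,\dots,g_n$, and let $i$ be the last index with $|g_i|<K$. The
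vertices after position $i$ are all wide, hence distinct, so $n-i\le N$. Each
step satisfies
\[
|g_{j+1}|+K\le\lambda(|g_j|+2m)+K\le\lambda(|g_j|+K),
\]
because $K\le\lambda(K-2m)$. Therefore
$|g_n|\le\lambda^{n-i}(|g_i|+K)\le 2K\lambda^N$.
\qed
\end{proof}

\section{Determinizability of Integral NDAs is PSPACE-Complete}
\label{sec:main}
We measure the size of an NDA with its weights and its discounting factor
written in binary.

\begin{theorem}\label{thm:main}
It is decidable whether a given integral NDA is determinizable. More precisely,
the problem is $\PSPACE$-complete, and it is $\PSPACE$-hard already for every
fixed $\lambda\ge2$ and weights in $\{0,1\}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:char} and~\ref{lem:cycle}, $\cA$ is determinizable if and
only if $\cG$ has no wide cycle. The graph $\cG$ is finite and can be computed
from $\cA$, which proves decidability.

For the upper bound we explore the graphs without storing them. A vertex of
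$\cP$ takes polynomially many bits. Its outgoing edges, and whether it is
initial or a goal, can be computed in polynomial time. Hence liveness can be
tested in $\mathsf{NPSPACE}=\PSPACE$ by guessing a walk one vertex at a time.
With this test as a subroutine, we can likewise guess a walk in $\cG$ from an
initial vertex to a wide vertex, and a nonempty walk from that vertex back to
itself. Since $\PSPACE$ is closed under complement, determinizability is in
$\PSPACE$.

For the lower bound, let $\cN$ be an NFA over $\{a,b\}$, and let
$\Delta=\{a,b,\#\}$. Build in polynomial time an NFA $\cB$ for the language
\[
L(\cN)\,\#^*\ \cup\ \Delta^*\,\#\,\{a,b\}\,\Delta^*,
\]
and give its transitions weight $0$. Obtain $\cA$ by adding a new state $r$,
both initial and accepting, with a self-loop of weight $1$ on every letter. All
final weights are $0$.

If $\cN$ is universal, then $\cB$ accepts all of $\Delta^*$. So $\cA^*$ is
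identically $0$, and $\cA$ is determinizable. Otherwise, take
$w\in\{a,b\}^*\setminus L(\cN)$ and let $u=w\#^k$ with $k\ge1$. As $\cB$ rejects
$u$, the run that stays in $r$ is optimal on $u$, and its height is at least
$\lambda^{|u|}$. As $\cB$ accepts $ua$, there is an optimal run on $ua$ inside
$\cB$, and its prefix on $u$ is a promising run of height $0$. Since $k$ is
arbitrary, the gaps are unbounded, and by Lemma~\ref{lem:char} $\cA$ is not
determinizable.
\qed
\end{proof}

\begin{remark}[Constructing the DDA]
When $\cA$ is determinizable, the DDA of Lemma~\ref{lem:char} can be computed.
Lemma~\ref{lem:profile} lets us calculate $c_w$ and $S_w$ for any given $w$, so
we can explore the states from $S_\epsilon$, representing each by the first word
found for it. A set $S_w$ contains at most one pair for each state of $\cA$, and
the proof of Lemma~\ref{lem:cycle} bounds the gaps by $2K\lambda^N$. The DDA
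thus has at most $(2K\lambda^N+2)^{|Q|}$ states. As
$N\le|Q|^2(2K+1)^{2|Q|}$, this is at most doubly exponential in the size of
$\cA$.
\end{remark}

\end{document}
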